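\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\Om{\Omega}
\def\ol{\overline}
\def\sm{\setminus}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Int{\operatorname{Int}}
\def\dist{\operatorname{dist}}
\def\id{\mathrm{id}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title[The Goldberg--Milnor problem for entire functions]
{The Goldberg--Milnor problem for transcendental entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37F10; Secondary 30D05, 37F31, 37F44}
\keywords{Complex dynamics; Julia set; entire functions; parabolic
cycles; asymptotic values}

\begin{abstract}
We ask when the parabolic basins of a transcendental entire function
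$f$ can be turned into attracting basins by a small perturbation that
preserves the topological dynamics on the Julia set. We show that this
is possible for every strongly geometrically finite function, as
expected by Alhamed, Rempe and Sixsmith, and that it is impossible for
$ze^z$. More generally, let $f$ be geometrically finite, of finite
order, and of bounded local degree on its Julia set. Then such a
perturbation exists if and only if no asymptotic value of $f$ is
eventually mapped to a parabolic cycle.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with perturbations of parabolic cycles of entire
functions. The \emph{Julia set} and the \emph{Fatou set} of a map $f$
are denoted by $J(f)$ and $F(f)$. We begin with the classical quadratic
example. The polynomial $z^2+1/4$ has a parabolic fixed point. If $c$
is slightly less than $1/4$, then $z^2+c$ has an attracting and a
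repelling fixed point in its place. The dynamics on the Fatou set has
changed, but on their Julia sets both polynomials are topologically
conjugate to angle doubling.

Goldberg and Milnor \cite{GM} conjectured that every polynomial with a
parabolic cycle has a perturbation of this kind: the immediate parabolic
basin is converted into attracting basins, and the topological dynamics
on the Julia set stays the same. A rational map is \emph{geometrically
finite} if all critical points in its Julia set have finite orbits. For
these maps the problem was solved in the work of Ha\"{\i}ssinsky,
Kawahira, and Cui and Tan.

\begin{thm}[\cite{H,K,CT}]\label{t:rat}
A geometrically finite rational map $f$ is the endpoint of a path of
rational maps of the same degree that have no parabolic cycles and are
topologically conjugate to $f$ on their Julia sets. The conjugacies vary
continuously along the path and tend to the identity.
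\end{thm}

See \cite{GGP} for recent progress on other rational maps. From now on,
$f$ is a transcendental entire function. Let $S(f)$ be the closure of
the set of its critical and finite asymptotic values, and let $P(f)$ be
the closure of the forward orbit of $S(f)$. A point is called
\emph{preparabolic} if its forward orbit contains a parabolic periodic
point; parabolic periodic points themselves are included.

\begin{dfn}\label{d:tame}
The function $f$ is \emph{geometrically finite} \cite{MB} if
$S(f)\cap F(f)$ is compact and $P(f)\cap J(f)$ is finite. It is
\emph{strongly geometrically finite} \cite{ARS} if, in addition, $J(f)$
contains no asymptotic values and the local degree of $f$ is bounded on
$J(f)$. We call a geometrically finite function \emph{tame} if it has no
preparabolic asymptotic values and its local degree is bounded on the
set of preparabolic points.
\end{dfn}

Strongly geometrically finite functions are tame. A tame function may
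also have asymptotic values that land on repelling cycles.

Alhamed, Rempe and Sixsmith \cite{ARS} described the dynamics of a
strongly geometrically finite function on its Julia set as a quotient of
the dynamics of a hyperbolic function. They showed that the quotient map
is a homeomorphism if $F(f)$ is non-empty and connected, and they
obtained the following result for the exponential family.

\begin{thm}[\cite{ARS}]\label{t:exp}
If $ae^z$ has a parabolic cycle, then $a$ lies on the boundary of a
hyperbolic component whose maps are topologically conjugate to $ae^z$ on
their Julia sets.
\end{thm}

In \cite[Section 1]{ARS} it is suggested that Theorem~\ref{t:rat} should
extend to all strongly geometrically finite functions, and this
extension is left open. The next definition spells out what is required.
Recall that an entire function is \emph{quasiconformally equivalent} to
$f$ if it is obtained from $f$ by pre- and post-composition with
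quasiconformal homeomorphisms of $\C$.

\begin{dfn}\label{d:GM}
A \emph{Goldberg--Milnor path} for $f$ is a family $g_t$,
$t\in[0,\eps]$, of entire functions quasiconformally equivalent to $f$,
continuous in the locally uniform topology, such that $g_0=f$ and the
following holds.
\begin{enumerate}
\item For $t>0$, the function $g_t$ is geometrically finite and has no
neutral cycles. Every compact subset of a periodic parabolic Fatou
domain of $f$ lies in an immediate attracting basin of $g_t$ for all
small $t>0$.
\item There are homeomorphisms $\psi_t:J(f)\to J(g_t)$ with
$\psi_t\circ f=g_t\circ\psi_t$ and $\psi_0=\id$. They depend
continuously on $t$, uniformly in the spherical metric.
\end{enumerate}
\end{dfn}

We prove the expected extension for the larger class of tame functions.
We also show that asymptotic values create an obstruction, so that the
transcendental version of the Goldberg--Milnor conjecture is false.

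\begin{mthm}
Let $f$ be a geometrically finite transcendental entire function with a
parabolic cycle.
\begin{enumerate}
\item If $f$ is tame, then $f$ has a Goldberg--Milnor path.
\item If $f$ has finite order and a preparabolic asymptotic value, then
every entire function that is topologically conjugate to $f$ on the
Julia set has a parabolic cycle.
\end{enumerate}
In particular, if $f$ has finite order and bounded local degree on
$J(f)$, then $f$ has a Goldberg--Milnor path if and only if none of its
asymptotic values is preparabolic.
\end{mthm}

Part (1) applies, for example, to $\sin z$. Part (2) applies to $ze^z$,
whose parabolic fixed point $0$ is an asymptotic value. For $\lambda$
slightly greater than $1$, the function $\lambda ze^z$ has its
asymptotic value at a repelling fixed point and its critical value in an
attracting basin. Thus it has the expected singular orbits, and yet it
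is not conjugate to $ze^z$ on the Julia set. In part (2), the second
function need not be close to $f$, and nothing is assumed about its
growth or its singular values. Geometric finiteness of $f$ is not
essential there either, see Theorem~\ref{t:rigid}. We do not know to
what extent the hypotheses on the order and on the local degree can be
weakened, and we make no claim about the original conjecture for
polynomials.

\medskip

{\footnotesize \emph{Notation and Preliminaries:} $f^{\circ n}$ is the
$n$-th iterate of $f$, $D(a,r)$ is an open round disk, and $\Int X$ is
the interior of $X$. We use \cite{Be} for basic transcendental dynamics,
\cite{LV} for quasiconformal maps, and \cite{Ra} for potential theory.
The Fatou set of a geometrically finite function consists of finitely
many attracting and parabolic basins, and all cycles in its Julia set
are repelling or parabolic \cite[Section 2]{MB}. We write $\rho_\Om$ for
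the density of the hyperbolic metric on (each component of) an open set
$\Om$. Two consequences of the Schwarz lemma will be needed for a
hyperbolic domain $\Om\subset\C$. (H1) The hyperbolic metric dominates a
multiple of the spherical metric. If $z_n$ tends to a boundary point of
$\Om$ in the sphere, then any sequence at bounded hyperbolic distance
from $z_n$ has the same limit. (H2) If $\Om'\subset\Om$ is open and
$z\in\Om'$ is within hyperbolic distance $L$ of $\Om\sm\Om'$, then
$\rho_{\Om'}(z)\ge c(L)\rho_\Om(z)$, where $c(L)>1$. We also use the
\emph{boundary bumping theorem}: if $X'$ is a proper closed subset of a
continuum $X$, then every component of $X'$ meets the boundary of $X'$
in $X$.\par}

\section{Petals and perturbations of tame functions}\label{s:pert}

In Sections~\ref{s:pert} and~\ref{s:motion}, we fix a tame function $f$
with a parabolic cycle. The set $E=P(f)\cap J(f)$ is finite and forward
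invariant, and it contains all parabolic cycles. Let $E_p$ be the set of
preparabolic points of $E$.

At every periodic point $e\in E$ we choose a local coordinate
$\zeta=\zeta_e$ centered at $e$. Along a repelling cycle, we scale the
coordinates so that each step of $f$ has the form
$\zeta\mapsto\lambda_e\zeta+O(\zeta^2)$ with $|\lambda_e|>1$. Now let
$e$ be parabolic of period $k$. In a suitable coordinate $\zeta_e$, the
map $f^{\circ k}$ has the normal form
$\omega\zeta(1-k\zeta^m/m+O(\zeta^{m+1}))$ with $\omega^m=1$. Set
$Q(\zeta)=\zeta(1-\zeta^m/m)$, and define the other coordinates along
the cycle by $\zeta_{f^{\circ j}(e)}\circ f^{\circ j}=Q^{\circ j}\circ
\zeta_e$ for $0<j<k$. In terms of $w=\zeta^{-m}$, each step of $f$ along
the cycle then has the form
\begin{equation}\label{e:f}
w\mapsto w+1+O(|w|^{-1/m}).
\end{equation}
We take the coordinate disks to be pairwise disjoint and free of other
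points of $E$. We put $\nu(z)=|\zeta_e(z)|$ in these disks and
$\nu(z)=\infty$ elsewhere.

Let $\ell(w)=\Re w+|\Im w|$, and fix a large $M>0$. For a parabolic
periodic point $e$, the compact set $\{e\}\cup\{\ell(w)\ge M\}$ is a
union of $m$ closed Jordan disks meeting only at $e$. We call them
\emph{petals}. By \eqref{e:f}, the map $f$ increases $\ell$ by at least
$1/2$ on the petals. Let $A$ be the union of all petals and of small
closed disks around the attracting periodic points, chosen so that
$f(A\sm E)\subset\Int A$. Then $A\sm E\subset F(f)$, and every compact
subset of $F(f)$ is eventually mapped into $\Int A$.

\begin{lem}\label{l:trap}
There is a compact set $T\supset A\cup E$ such that
\begin{enumerate}
\item $\Om=\C\sm T$ is connected, and $T$ coincides with $A\cup E$ near
$E$;
\item $T\sm E\subset F(f)$, and both $f(T\sm E)$ and $S(f)\sm E$ lie in
$\Int T$.
\end{enumerate}
\end{lem}

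\begin{proof}
The set $S'=S(f)\sm E$ is a compact subset of $F(f)$, so
$f^{\circ n}(S')\subset\Int A$ for some $n$. Put $C_n=A$. For
$j=n-1,\dots,0$, choose a compact neighborhood $C_j\subset F(f)$ of
$f^{\circ j}(S')$ with $f(C_j)\subset\Int C_{j+1}$. The compact set
$T'=E\cup\bigcup C_j$ is forward invariant. Let $T$ be the union of $T'$
and all bounded components $W$ of $\C\sm T'$. By the maximum principle,
each $W$ lies in $F(f)$, and the open set $f(W)$ lies in $T$. This gives
(2).

Near $E$, the set $T'$ coincides with $A\cup E$. Hence the complement of
$T'$ in a small disk around $e\in E$ is either a punctured disk or a
union of $m$ regions, one around each repelling direction. Each of these
connected sets meets $J(f)$, and therefore lies in the unbounded
component of $\C\sm T'$. This gives (1).
\end{proof}

The compact set $T_0=f(T)\cup S(f)\cup E$ lies in $E\cup\Int T$. Choose
a closed round disk $B\subset\Int T\sm T_0$; there are such disks near
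the boundary of a petal. Let $b$ be the center of $B$.

We perturb $f$ by the quasiconformal method of Shishikura \cite{Sh},
which was applied to parabolic points of real entire functions in
\cite{RvS}. By Hermite interpolation in the variable $1/(z-b)$, for
small $t\in\C$ there is a function
$R_t(z)=\sum_{j=1}^{j_0}c_j(t)(z-b)^{-j}$, with $c_j$ holomorphic and
$c_j(0)=0$, such that $z+R_t(z)$ has the form
$$
\zeta\mapsto(1+t)\zeta+O(t\zeta^{m+2})
$$
at every parabolic periodic point, and fixes every other point of $E$
with derivative $1$. Take a smooth function $\chi$ that vanishes near
$b$ and equals $1$ outside $B$. Set
$$
h_t(z)=z+\chi(z)R_t(z),\qquad G_t=h_t\circ f.
$$
Since $h_t-\id=O(t)$ in $C^1(\C)$, the map $h_t$ is a quasiconformal
diffeomorphism of $\C$ for small $t$. It is conformal outside $B$. Also,
$G_t^{-1}(e)=f^{-1}(e)$ for all $e\in E$. Put $\Om_t=G_t^{-1}(\Om)$.

For real $t\ge0$, the petals of $f$ remain invariant under $G_t$. The
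corresponding fact for the contraction $(1-\eps)f$ of a polynomial
appears in \cite[Lemma 3.1]{BOPT}; here the parabolic point is made
repelling instead.

\begin{lem}\label{l:basic}
There are $t_0,r_0,c>0$ and an integer $m_0\ge1$ such that the following
holds for all $t\in[0,t_0]$.
\begin{enumerate}
\item We have $h_t(B\cup(T_0\sm E))\subset\Int T$. In particular,
$G_t(T\sm E)\subset\Int T$. Moreover, $G_t(A\sm E)\subset\Int A$, and
every $G_t$-orbit in $T\sm E$ enters $\Int A$.
\item The set $Y=\{z: G_\tau(z)\in\ol\Om\text{ for some }
\tau\in[0,t_0]\}$ is closed and lies in $\Om\cup E$. We have
$\Om_t\subset\Om$, and $G_t:\Om_t\to\Om$ is a holomorphic covering. The
map $\Pi(\tau,z)=(\tau,G_\tau(z))$ is a covering over
$[0,t_0]\times\Om$.
\item If $z\in\Om$ and $\nu(z)\le r_0$, then
$\nu(G_t(z))\ge\nu(z)+c\,\nu(z)^{m_0+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a parabolic periodic point $e$, the map $h_t$ has the form
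\begin{equation}\label{e:h}
w\mapsto(1+t)^{-m}w+O(t|w|^{-1/m}).
\end{equation}
By Lemma~\ref{l:trap}, the points of $T_0\sm E$ near $e$ are images of
points of petals, so they satisfy $\ell\ge M+1/2$. The function $\ell$
is Lipschitz and positively homogeneous. Hence, for small $t\ge0$, the
$h_t$-images of these points satisfy
$\ell\ge(1+t)^{-m}(M+1/2)-O(t)>M$. Outside neighborhoods of the
parabolic periodic points, the sets $B\cup(T_0\sm E)$ and $f(A\sm E)$
are compact subsets of $\Int T$ and $\Int A$, respectively. This proves
the inclusions in (1). The closure of $T\sm(A\cup E)$ is a compact
subset of $F(f)$. Some iterate of $f$ maps it into $\Int A$, and so does
the same iterate of $G_t$ for small $t$.

The inclusions in (2) follow from (1), since $\ol\Om=\C\sm\Int T$. Also
by (1), the set $h_t^{-1}(\Om)$ is disjoint from $B\cup S(f)$. Thus
$G_t$ is holomorphic on $\Om_t$, and $\Pi$ is the pullback of the
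covering $f$ over $\C\sm S(f)$ under the map
$(\tau,y)\mapsto h_\tau^{-1}(y)$.

Claim (3) is clear near repelling cycles. Near a parabolic point, the
condition $z\in\Om$ means that $\ell(w)<M$. For large $|w|$ this yields
$\Re w\le-|w|/3$, whence $|w+1|\le|w|-1/4$. By \eqref{e:f} and
\eqref{e:h}, the map $G_t$ decreases $|w|=\nu^{-m}$ by at least $1/5$.
We obtain (3), with $m_0$ the largest of the numbers $m$.
\end{proof}

By Lemma~\ref{l:basic}(2), the derivative of $G_t$ in the hyperbolic
metric of $\Om$ has norm $\|DG_t\|=\rho_{\Om_t}/\rho_\Om\ge1$ on
$\Om_t$. The next lemma says that the expansion is uniform away from
$E$; compare \cite[Lemma 5.1]{Re} for hyperbolic functions.

\begin{lem}\label{l:expand}
For every open neighborhood $N'$ of $E$, there is $\theta<1$ such that
$\|DG_t\|\ge1/\theta$ on $\Om_t\sm N'$ for all $t\in[0,t_0]$.
\end{lem}

\begin{proof}
Put $\Om'=f^{-1}(\C\sm T_0)$, so that $\Om_t\subset\Om'\subset\Om$. We
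claim that the annulus $r/2<|z|<2r$ meets $\Om\sm\Om'$ for all large
$r$. Otherwise $f$ omits $T_0$ on a sequence of such annuli. By Montel's
theorem, along some sequence $r_j\to\infty$ the functions $f(r_jz)$ are
either uniformly bounded or uniformly divergent on $|z|=1$. The first
case contradicts Liouville's theorem. The second is impossible because
an entire function with bounded $S(f)$ is bounded on a curve tending to
infinity \cite[Section 2]{EL}.

The annuli have bounded hyperbolic diameter in $\Om$, and $Y\sm N'$ is a
closed subset of $\C$ contained in $\Om$. Therefore all points of
$Y\sm N'$ are within a bounded distance of $\Om\sm\Om'$. Since
$\Om_t\subset Y$, the lemma follows from (H2).
\end{proof}

Let $K_t$ be the set of points whose $G_t$-orbits never enter $\Int T$.
It is closed and completely invariant, and $E\subset K_t\subset Y$.
Clearly, $K_0=J(f)$. Let $Z_t$ be the set of points whose $G_t$-orbits
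meet $E$. We can now construct the path.

\begin{thm}\label{t:path}
There are quasiconformal homeomorphisms $\phi_t:\C\to\C$,
$t\in[0,t_0]$, depending continuously on $t$ in the uniform spherical
metric, such that $\phi_0=\id$ and
$g_t=\phi_t\circ G_t\circ\phi_t^{-1}$ is entire. The functions $g_t$
satisfy Definition~\ref{d:GM}$(1)$. Moreover, $J(g_t)=\phi_t(K_t)$, and
$Z_t$ is dense in $K_t$.
\end{thm}

\begin{proof}
The map $G_t$ is holomorphic outside $f^{-1}(B)$. This set is disjoint
from $T\cup K_t$ and is mapped into $\Int T$, so each orbit visits it at
most once. Define a Beltrami coefficient $\mu_t$ to be zero on
$K_t\cup\Int T$, and extend it by pullbacks under $G_t$. It is
invariant, and $\|\mu_t\|_\infty=O(t)$. Let $\phi_t$ be the solution of
the Beltrami equation that fixes $0$ and $1$. Then $g_t$ is entire and
quasiconformally equivalent to $f$, and $\phi_t\to\id$ as $t\to0$.

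Let $t>0$. All cycles in $E$ are repelling for $G_t$. The first return
map of $G_t$ to a petal with vertex $e$ takes all points of the petal
except $e$ into its interior. Since $e$ is repelling, the Denjoy--Wolff
theorem shows that these points converge to an attracting periodic
point. The disks around the attracting cycles of $f$ also lie in
attracting basins of $G_t$. By Lemma~\ref{l:basic}(1), the union of all
these basins is $\C\sm K_t$.

We have $S(g_t)=\phi_t(h_t(S(f)))$. Thus $S(g_t)$ consists of a compact
subset of the corresponding basins of $g_t$ and of finitely many points
landing on repelling cycles. Hence $g_t$ is geometrically finite. Every
attracting or parabolic basin contains a singular value, so $g_t$ has no
other basins and no neutral cycles. It follows that
$J(g_t)=\phi_t(K_t)$.

Given a compact subset of a periodic parabolic domain of $f$, take a
compact connected neighborhood $C$ of it in that domain which meets the
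interior of a petal. For small $t>0$, an iterate of $G_t$ maps $C$ into
$\Int A$. Then $\phi_t(C)$ lies in an immediate attracting basin of
$g_t$ and contains the given set. This verifies
Definition~\ref{d:GM}(1).

A parabolic point of $f$ is not an asymptotic value, so it has
infinitely many preimages by Iversen's theorem. Hence, for all
$t\in[0,t_0]$, the set $\phi_t(Z_t)$ is an infinite backward invariant
subset of $J(g_t)$. Such a set is dense in $J(g_t)$.

It remains to prove that $\phi_t$ is continuous at $t=s>0$. It suffices
to show that $\mu_t\to\mu_s$ in measure on bounded sets. If
$G_s^{\circ n}(z)\in\Int T$, then $\mu_t(z)$ is the Beltrami coefficient
of $G_t^{\circ n}$ for $t$ near $s$. So $\mu_t\to\mu_s$ almost
everywhere outside $K_s$. The set $K_s$ may have positive area, and we
need to show that the area of $K_s\sm K_t$ tends to zero locally.

For $t$ in a small complex disk around $s$, the compact set
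$h_t(B\cup(S(f)\sm E))$ is attracted to attracting cycles of $G_t$, and
so it is disjoint from $Z_t$. The points of $f^{-1}(E)$ do not depend on
$t$. If $y(t)\in Z_t\sm E$ is holomorphic in $t$, then $h_t^{-1}(y(t))$
is holomorphic and avoids $S(f)$. Hence the $G_t$-preimages of $y(t)$
are holomorphic functions of $t$ with disjoint graphs. By induction,
$Z_t$ moves holomorphically. Extend this motion to a holomorphic motion
$\iota_t$ of $\C$ with $\iota_s=\id$, see \cite{Sl}. By density,
$\iota_t(K_s)=K_t$ for real $t$. Let $X\subset K_s$ be compact. As
$t\to s$, the maps $\iota_t$ tend to the identity and their dilatations
tend to $1$. Therefore $\iota_t(X)$ lies in arbitrarily small
neighborhoods of $X$, and its area tends to that of $X$. It follows that
the area of $X\sm K_t\subset X\sm\iota_t(X)$ tends to zero.
\end{proof}

\section{The Julia set of a tame function moves continuously}
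\label{s:motion}

We obtain the conjugacies as limits of iterated lifts, as in
\cite{K,Re,ARS}. Our first approximation is chosen to respect the
dynamics exactly near $E$. For this reason we need expansion only away
from $E$, where it is provided by Lemma~\ref{l:expand}.

Let $I=[0,\eps]$ with $\eps\le t_0$, and let $s\in I$. Constants and
neighborhoods in this section do not depend on $\eps$ or $s$.

\begin{dfn}\label{d:def}
A \emph{deformation} $k$ of $K_s$ assigns to each $z\in K_s$ a path
$k(z):t\mapsto k_t(z)$, $t\in I$, with $k_s(z)=z$. This path must be
constant if $z\in E$ and must lie in $\Om$ otherwise. Continuity of $k$
refers to the map $z\mapsto k(z)$ and the uniform topology on paths.

The \emph{pullback} $k^*$ is the following deformation. If
$G_s(z)\in E$, then $k^*(z)$ is constant. Otherwise $k^*(z)$ is the
$\Pi$-lift of $k(G_s(z))$ that passes through $z$ at time $s$. In both
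cases,
$$
G_t(k^*_t(z))=k_t(G_s(z)).
$$
\end{dfn}

The deformation consisting of constant paths is denoted by $\id$. Given
deformations $k$, $\tilde k$ and a point $z\in K_s\sm E$, lift $k(z)$
and $\tilde k(z)$ to the universal cover of $\Om$ so that they agree at
time $s$. Let $d_z(k,\tilde k)$ be the maximum over $t$ of the
hyperbolic distance between the lifts. For $z\in E$, put $d_z=0$.

\begin{lem}\label{l:pull}
We have $d_z(k^*,\tilde k^*)\le d_{G_s(z)}(k,\tilde k)$. If $k$ is
continuous at $G_s(z)$, then $k^*$ is continuous at $z$.
\end{lem}

\begin{proof}
Put $y=G_s(z)$, and suppose first that $y\notin E$. The geodesics
between the lifts of $k_t(y)$ and $\tilde k_t(y)$ project to a
continuous family of arcs $\gamma_t$ in $\Om$, and $\gamma_s$ is a
point. The $\Pi$-lift of this family consists of arcs $\gamma^*_t$
joining $k^*_t(z)$ to $\tilde k^*_t(z)$. As $\|DG_t\|\ge1$, the arc
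$\gamma_t^*$ is not longer than $\gamma_t$. This proves the inequality.
Continuity holds since $\Pi$ is a covering.

If $y\in E$, then both sides of the inequality vanish. Let $D$ be a
small disk around $y$. For $z'$ close to $z$, the path
$t\mapsto h_t^{-1}(k_t(G_s(z')))$ lies in $D$. Hence $k^*(z')$ lies in
the component of $f^{-1}(D)$ containing $z$. This component shrinks to
$z$ as $D$ shrinks to $y$.
\end{proof}

Say that $k$ is \emph{$\delta$-small} if, for every $z\in K_s$, either
$d_z(k,\id)\le\delta$ or the path $k(z)$ lies in the Euclidean
$\delta$-neighborhood of $E_p$. The essential use of tameness is in the
following lemma.

\begin{lem}\label{l:small}
For every $\delta>0$ there is $\delta'>0$ such that, if
$\eps\le\delta'$ and $k$ is $\delta'$-small, then $k^*$ is
$\delta$-small.
\end{lem}

\begin{proof}
Choose $r>0$ so small that, for each $e\in E_p$, the disk $D(e,r)$ meets
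$S(f)\cup E$ only at $e$, and every component of $f^{-1}(D(e,r))$ that
meets $T$ contains a point of $E_p$. This is possible since $T$ is
compact and $T\cap f^{-1}(e)\subset E_p$. Let $V$ be a component of
$f^{-1}(D(e,r))$. Since $e$ is not an asymptotic value, the map
$f:V\to D(e,r)$ is conformally equivalent to $z\mapsto z^d$ on the unit
disk. By tameness, the degrees $d$ are bounded. Hence there is
$r'\in(0,r)$ such that every component $V'$ of $f^{-1}(D(e,r'))$,
$e\in E_p$, has one of two properties. Either $V'$ lies in the
$\delta$-neighborhood of $E_p$, or $V'$ has hyperbolic diameter at most
$\delta$ in a simply connected domain $V\subset\Om$.

Take $z\in K_s$ and put $y=G_s(z)$. We may assume that $y\notin E$.
Suppose that $|y-e|\le r'/2$ for some $e\in E_p$. If $\delta'$ is small,
then by (H1) the path $t\mapsto h_t^{-1}(k_t(y))$ lies in $D(e,r')$.
Thus $k^*(z)$ lies in one of the sets $V'$, and the required alternative
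holds at $z$.

Now suppose that $\dist(y,E_p)>r'/2$. If $\delta'<r'/2$, then
$d_y(k,\id)\le\delta'$, so $d_z(k^*,\id^*)\le\delta'$ by
Lemma~\ref{l:pull}. We have
$$
|h_t^{-1}(y)-y|\le C\eps\dist(y,T_0),\qquad t\in I,
$$
where $C$ depends only on $r'$. Near a point $e\in E\sm E_p$, this holds
because $e$ is isolated in $T_0$ and fixed by $h_t$. Away from $E$, it
holds because $T_0\cap\ol\Om=E$. All branches of $f^{-1}$ are defined on
the disk $D(y,\dist(y,T_0))$ and take values in $\Om$. The path
$\id^*(z)$ is the image of $t\mapsto h_t^{-1}(y)$ under one of them. By
the Schwarz lemma, $d_z(\id^*,\id)=O(C\eps)$. Therefore
$d_z(k^*,\id)\le\delta$ if $\delta'$ is small enough.
\end{proof}

Next we construct the first approximation.

\begin{lem}\label{l:first}
There is a closed neighborhood $N$ of $E$ with the following properties.
Every $G_s$-orbit in $K_s$ that stays in $N$ meets $E$. For every
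$\delta>0$ and all sufficiently small $\eps$, there is a continuous
$\delta$-small deformation $k$ with $k^*(z)=k(z)$ for all
$z\in K_s\cap N$.
\end{lem}

\begin{proof}
Let $u_t$ be the local inverse of $G_t$ along the cycles in $E$. It is
defined on a neighborhood $U=\{\nu<r_1\}$ of these cycles, independent
of $t$, and takes values in $\{\nu\le r_0\}$. By Lemma~\ref{l:basic},
the map $u_t$ takes $U\cap\Om$ into itself and decreases $\nu$ there.
Moreover, $\nu\circ u_t^{\circ n}\to0$ on $U\cap\Om$, uniformly in the
point and in $t$. Fix $r>0$ so small that every $G_t$ maps
$\{\nu\le2r\}$ into $\{\nu\le r_1/2\}$, with inverse $u_t$. Take a
continuous function $\beta:\C\to[0,1]$ equal to $1$ on $\{\nu\le r\}$
and to $0$ on $\{\nu\ge2r\}$.

For $z\in K_s$, set $k_t(z)=z$ if $\nu(z)=0$ or $\nu(z)\ge2r$. Otherwise
set
\begin{equation}\label{e:rec}
k_t(z)=(1-\beta(z))\,z+\beta(z)\,u_t\bigl(k_t(G_s(z))\bigr).
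\end{equation}
We check that this recursion defines a continuous $\delta$-small
deformation. Take a small $\eta\in(0,r)$.

Suppose that $\eta\le\nu(z)<2r$. By Lemma~\ref{l:basic}(3), the
recursion stops after a number of steps bounded in terms of $\eta$.
Since $u_t(G_s(z))=z+O(\eps)$, induction on the number of steps shows
that, for small $\eps$, the point $k_t(z)$ is defined, depends
continuously on $(t,z)$, and satisfies $|k_t(z)-z|\le C_\eta\eps$. These
points $z$ lie in the compact subset $Y\cap\{\eta\le\nu\le2r\}$ of
$\Om$. Hence, for small $\eps$, the path $k(z)$ lies in $\Om$ and
$d_z(k,\id)\le\delta$.

Suppose that $0<\nu(z)<\eta$. Let $z'=G_s^{\circ n}(z)$ be the first
point of the orbit with $\nu(z')\ge\eta$. Then $\nu(z')=O(\eta)$ and
$$
k_t(z)=u_t^{\circ n}(k_t(z')),\qquad z=u_s^{\circ n}(z').
$$
For small $\eps$, the path $k(z)$ therefore lies in $\Om$, and
$\nu=O(\eta)$ on it. As $\nu(z)\to0$ we have $n\to\infty$, so $k$ is
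continuous at the periodic points of $E$. Near a parabolic cycle, $k(z)$
lies in the $\delta$-neighborhood of $E_p$ if $\eta$ is small. Near a
repelling cycle, each application of $u_t$ multiplies $\zeta$ by
$\lambda_e^{-1}(1+O(\zeta))$, where $\lambda_e$ does not depend on $t$,
and $|\zeta|$ decreases geometrically. Hence the branch of
$\log(\zeta(k_t(z))/\zeta(z))$ vanishing at $t=s$ has modulus at most
$O(\eta)+C'_\eta\eps$. Since $\Om$ contains a punctured neighborhood of
the cycle, a bound of the same form holds for $d_z(k,\id)$. Choosing
first $\eta$ and then $\eps$, we make $k$ $\delta$-small.

By \eqref{e:rec}, we have $k^*=k$ on $\{\nu\le r\}$. Choose $n_0$ such
that $f^{\circ n_0}(E)$ consists of periodic points. Choose a closed
neighborhood $N$ of $E$ such that
$G_t^{\circ n_0}(N)\subset\{\nu\le r\}$ for all $t\in[0,t_0]$. The first
claim of the lemma follows from Lemma~\ref{l:basic}(3). The $n_0$-th
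pullback of $k$ is continuous and agrees with its own pullback on
$K_s\cap N$. By Lemma~\ref{l:small}, applied $n_0$ times, it can be made
$\delta$-small.
\end{proof}

We can now pass to the limit.

\begin{lem}\label{l:fixed}
If $\eps$ is sufficiently small, then for every $s\in I$ there is a
continuous deformation $\kappa$ of $K_s$ with $\kappa^*=\kappa$.
Moreover, $\kappa_t(z)\to\infty$ as $z\to\infty$, uniformly in $t$.
\end{lem}

\begin{proof}
Let $N$ be as in Lemma~\ref{l:first}. By (H1), there is an open
neighborhood $N'$ of $E$ that is disjoint from the closed hyperbolic
$1$-neighborhood of $\Om\sm N$. Take $\theta$ from Lemma~\ref{l:expand}.
Choose $\delta$ so that $N$ contains the $\delta$-neighborhood of $E_p$
and $\delta+L\le1$, where $L=2\delta/(1-\theta)$. By
Lemmas~\ref{l:small} and~\ref{l:first}, for small $\eps$ there is a
continuous deformation $k^0$ such that $k^0$ and its pullback are
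$\delta$-small and agree on $K_s\cap N$. Put $k^{n+1}=(k^n)^*$ and
$$
\Sigma_n(z)=\sum_{j=0}^{n-1}d_z(k^j,k^{j+1}).
$$

We prove by induction that $\Sigma_n\le L$ on $K_s$. If $z\in N$, then
the first term of $\Sigma_{n+1}(z)$ vanishes, and
$\Sigma_{n+1}(z)\le\Sigma_n(G_s(z))\le L$ by Lemma~\ref{l:pull}. Let
$z\notin N$. Then $d_z(k^0,\id)\le\delta$ and $d_z(k^1,\id)\le\delta$.
We claim that
\begin{equation}\label{e:contr}
d_z(k^{j+1},k^{j+2})\le\theta\,d_{G_s(z)}(k^j,k^{j+1}),
\qquad 0\le j<n.
\end{equation}
This is trivial if $G_s(z)\in E$. Otherwise fix $t$, and consider the
arcs $\gamma_t^*$ from the proof of Lemma~\ref{l:pull} that join
$k_t^{j+1}(z)$ to $k_t^{j+2}(z)$, $0\le j<n$. They form a chain that
starts at $k^1_t(z)$ and has length at most $\Sigma_n(G_s(z))\le L$. The
chain lies within distance $\delta+L\le1$ of $z$, so it avoids $N'$.
Lemma~\ref{l:expand} now gives \eqref{e:contr}. Thus
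$\Sigma_{n+1}(z)\le2\delta+\theta L=L$.

By completeness of the hyperbolic metric, each sequence of paths
$k^n(z)$ converges uniformly. The limit is a deformation $\kappa$, and
$\kappa^*=\kappa$ by Lemma~\ref{l:pull}. Let $a_n(z)$ be the number of
times $0\le j<n$ with $G_s^{\circ j}(z)\notin N$. Lemma~\ref{l:pull} and
\eqref{e:contr} yield
\begin{equation}\label{e:tail}
d_z(k^n,\kappa)\le L\,\theta^{a_n(z)}.
\end{equation}

By \eqref{e:tail} with $n=0$ and by (H1), the deformation $\kappa$ is
continuous at points of $E$ and has the stated behavior at infinity. By
Lemma~\ref{l:pull}, it is continuous at all points of $Z_s$. If
$z\in K_s\sm Z_s$, then $a_n(z)\to\infty$ by Lemma~\ref{l:first}. Since
$N$ is closed, for each $n$ we have $a_n\ge a_n(z)$ in a neighborhood of
$z$. Each $k^n$ is continuous, so \eqref{e:tail} and (H1) imply that
$\kappa$ is continuous at $z$.
\end{proof}

The freedom to choose $s$ supplies the inverse maps.

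\begin{thm}\label{t:tame}
A tame function with a parabolic cycle has a Goldberg--Milnor path.
\end{thm}

\begin{proof}
Write $\kappa_{s,t}$ for the map $\kappa_t$ given by Lemma~\ref{l:fixed}
for the base time $s$. It is continuous, and
$G_t\circ\kappa_{s,t}=\kappa_{s,t}\circ G_s$. Its values lie in
$\Om\cup E$, so it maps $K_s$ into $K_t$. Since only points of $E$ are
mapped to $E$, it preserves the time of the first visit to $E$.

Take $s,s'\in I$ and $z\in Z_s$. We claim that the paths
$t\mapsto\kappa_{s,t}(z)$ and
$t\mapsto\kappa_{s',t}(\kappa_{s,s'}(z))$ coincide. They agree at
$t=s'$. We use induction on the time $n$ of the first visit of $z$ to
$E$. If $n\le1$, then both paths are constant. If $n\ge2$, then by the
inductive hypothesis they are $\Pi$-lifts of the same path, and hence
they coincide. Setting $t=s$, we get
$\kappa_{s',s}\circ\kappa_{s,s'}=\id$ on $Z_s$, and by density on $K_s$.

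Thus $\kappa_{0,t}:J(f)\to K_t$ is a homeomorphism. By
Theorem~\ref{t:path}, the homeomorphism
$\psi_t=\phi_t\circ\kappa_{0,t}$ conjugates $f|_{J(f)}$ to
$g_t|_{J(g_t)}$. The map $(t,z)\mapsto\psi_t(z)$ extends continuously to
the compact set $I\times(J(f)\cup\{\infty\})$. This verifies
Definition~\ref{d:GM}(2), and the other requirements hold by
Theorem~\ref{t:path}.
\end{proof}

\section{A parabolic cycle hit by a logarithmic singularity must stay
parabolic}\label{s:rigid}

An entire function $f$ has a \emph{logarithmic singularity} over
$a\in\C$ if, for some $r>0$, a component of $f^{-1}(D(a,r))$ is mapped
onto $D(a,r)\sm\{a\}$ as a universal covering. The same then holds for
all smaller $r$. In this section we prove the following theorem, in
which $f$ need not be geometrically finite.

\begin{thm}\label{t:rigid}
Let $f$ be an entire function of finite order with a logarithmic
singularity over $a$, and let $p=f^{\circ l}(a)$, $l\ge0$, be a
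parabolic periodic point. Let $g$ be a non-linear entire function, and
let $\psi:J(f)\to J(g)$ be a homeomorphism with
$\psi\circ f=g\circ\psi$. Then $\psi(p)$ is a parabolic periodic point
of $g$.
\end{thm}

A conjugacy preserves both the time that an orbit spends near $p$ and
the number of iterated preimages of a point in a given part of the Julia
set. We will see that, if $\psi(p)$ is repelling, then the second
quantity bounds the first along suitable continua. For $f$ this bound is
incompatible with finite order. The bound comes from the next lemma.

\begin{lem}\label{l:pot}
Let $\Lambda\subset\C$ be a non-degenerate continuum, and let
$a'\in\C$. There is a constant $C$ with the following property. Let
$\varphi$ be a non-constant entire function that takes each value in
$\Lambda$ at no more than $n$ points of $D(0,4)$. Suppose that
$|\varphi-a'|\le e^{-W}$, where $W\ge0$, on a continuum
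$X\subset\ol{D(0,2)}$ of diameter at least $1$. Then
$$
W\le C\Bigl(n+1+\log^+\frac1{|\varphi(0)-a'|}\Bigr).
$$
\end{lem}

\begin{proof}
All constants below depend only on $\Lambda$ and $a'$. Let $\mu$ and
$\sigma$ be the equilibrium measures of $\Lambda$ and $X$. The capacity
of $X$ is at least $1/4$, so by Frostman's theorem
\begin{equation}\label{e:frost}
\int\log\frac1{|z-x|}\,d\sigma(x)\le\log4,\qquad z\in\C.
\end{equation}
The subharmonic function $v(z)=\int\log|\varphi(z)-y|\,d\mu(y)$ differs
from $\log^+|\varphi|$ by at most a constant. Since $\mu$ has no atoms,
$\mu$-almost every $y$ is a regular value of $\varphi$. Hence the Riesz
mass of $v$ in $D(0,4)$ is at most $n$.

Write $v=H-U$ in $D(0,4)$, where $H$ is harmonic and $U\ge0$ is the
Green potential of the Riesz measure. The Green function of $D(0,4)$ is
at most $\log(8/|z-x|)$, so \eqref{e:frost} gives
$\int U\,d\sigma\le n\log32$. As $v$ is bounded above by a constant on
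$X$, we have $H\le C_1(n+1)$ at some point of $X$. Also, $H\ge v$ is
bounded below by a constant. By Harnack's inequality, $H\le C_2(n+1)$ on
$\ol{D(0,3)}$. Therefore, for a suitable $C_3>0$, the superharmonic
function
$$
u=C_3(n+1)-\log|\varphi-a'|
$$
is non-negative on $\ol{D(0,3)}$. On $X$ we have $u\ge W$.

Let $U_\sigma$ be the Green potential of $\sigma$ in $D(0,3)$. It is
harmonic outside $X$ and vanishes on the boundary circle. By
\eqref{e:frost}, we have $U_\sigma\le\log24$, while
$U_\sigma(0)\ge\log(3/2)$. The minimum principle gives
$u\ge WU_\sigma/\log24$. Evaluating at $0$, we obtain the lemma.
\end{proof}

From now on, $f$, $g$, $\psi$, $a$ and $p$ are as in
Theorem~\ref{t:rigid}. Conjugating $f$ by a translation, we assume that
$p=0$. Let $k$ be the period of $p$, and put $q=\psi(p)$ and
$a'=\psi(a)$. First we find continua in the Julia set on which $f$ is
very close to $a$.

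\begin{lem}\label{l:cont}
For all sufficiently large $R$, there is a continuum
$\Gamma_R\subset J(f)\cup\{\infty\}$ that contains $\infty$, lies in
$\{|z|\ge R\}$, meets the circle $|z|=R$, and satisfies
$$
|f(z)-a|\le\exp(-R^{1/3}),\qquad z\in\Gamma_R\sm\{\infty\}.
$$
\end{lem}

\begin{proof}
The set $F(f)$ contains a sector with vertex $p$, and hence an open
segment with endpoint $a$. Choose $r$ in the definition of a logarithmic
singularity so small that this segment contains an open radius of
$D(a,r)$. There is a univalent map $\Psi$ of the right half-plane onto a
component of $f^{-1}(D(a,r))$ such that $f(\Psi(w))=a+re^{-w}$. As
$\Re w\to\infty$ we have $\Psi(w)\to\infty$, since a finite limit point
would be a preimage of $a$ in this component.

The function $f$ is bounded on a curve tending to infinity. By a theorem
of Baker \cite{Ba}, this implies that all its Fatou domains are simply
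connected. Hence $J(f)\cup\{\infty\}$ is connected. By boundary bumping,
there is a non-degenerate continuum $X\subset J(f)\cap\ol{D(a,r/e)}$
containing $a$. It misses an open radius of $D(a,r)$. Therefore
$w(x)=\log(r/(x-a))$ has a continuous branch on $X\sm\{a\}$ with values
in the half-strip $\Re w\ge1$, $|\Im w|\le2\pi$. The set
$\Gamma=\Psi(w(X\sm\{a\}))\cup\{\infty\}$ is a continuous image of $X$,
so it is a continuum in $J(f)\cup\{\infty\}$.

In the half-strip, $\xi=(w-1)/(w+1)$ satisfies $1-|\xi|\ge c/\Re w$ for
some $c>0$. By the Koebe growth theorem, $|\Psi(w)|\le C(\Re w)^2$
there. It follows that $|f(z)-a|\le\exp(-|z|^{1/3})$ for all large
finite $z\in\Gamma$. Let $\Gamma_R$ be the component of
$\Gamma\cap\{|z|\ge R\}$ containing $\infty$. For large $R$, it meets
the circle $|z|=R$ by boundary bumping.
\end{proof}

The next lemma compares the times spent near $p$ and near $q$.

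\begin{lem}\label{l:flat}
If $q$ is repelling, then there is $c>0$ such that
$$
|\psi(z)-a'|\le\exp\bigl(-c/|z-a|\bigr)
$$
for all $z\in J(f)\sm\{a\}$ close to $a$.
\end{lem}

\begin{proof}
Choose $\lambda>1$ and $\delta_0\in(0,1)$ such that
$|g^{\circ k}(y)-q|\ge\lambda|y-q|$ on $D(q,\delta_0)$. Since $0$ is
neutral, there are $\delta,C>0$ such that
$1/|f^{\circ k}(z)|\ge1/|z|-C$ for $0<|z|<\delta$, and
$\psi(J(f)\cap D(0,\delta))\subset D(q,\delta_0)$. The
$f^{\circ k}$-orbit of a point $z\in J(f)$ near $0$ stays in
$D(0,\delta)$ for at least $c_1/|z|$ steps. The $g^{\circ k}$-orbit of
$\psi(z)$ stays in $D(q,\delta_0)$ at least as long. Hence
$|\psi(z)-q|\le\exp(-c_2/|z|)$.

Now apply this estimate to $f^{\circ l}(z)$, where $z$ is near $a$. We
have $|f^{\circ l}(z)|\le C'|z-a|$. For $y$ near $a'$ we have
$|g^{\circ l}(y)-q|\ge c_3|y-a'|^d$, where $d$ is the local degree of
$g^{\circ l}$ at $a'$. The lemma follows on taking $y=\psi(z)$.
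\end{proof}

Put $M_n(r)=\max_{|z|\le r}|f^{\circ n}(z)|$ and
$\Phi(x)=\exp(x^{1/4})$. Since $0\in J(f)$, the images
$f^{\circ n}(D(0,r))$ cover, for all large $n$, any given compact set
that avoids the (at most one) exceptional point of $f$. In particular,
$M_n(r)\to\infty$ as $n\to\infty$ for every $r>0$.

\begin{lem}\label{l:growth}
Suppose that $q$ is repelling, and let $0<r<r'$. Then
$M_n(r')\ge\Phi(M_n(r))$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
Fix radii $r<r_1<r_2<r_3<r'$. Constants below do not depend on $n$.

Let $R$ be large, so that the cycle of $0$ lies in $D(0,R)$. Suppose
that $f^{\circ n}$ omits $\Gamma_R$ on $D(0,r_1)$. Then it maps this
disk into a simply connected plane domain whose boundary is within
distance $2R$ of $f^{\circ n}(0)$. By subordination and Koebe's
theorems, $M_n(r)\le C_0R$, where $C_0$ depends only on $r/r_1$. Put
$R_n=M_n(r)/(2C_0)$. We conclude that, for large $n$, the closed set
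$L_n=(f^{\circ n})^{-1}(\Gamma_{R_n})\subset J(f)$ contains a point
$x_n\in D(0,r_1)$.

Let $X_n$ be the component of $L_n\cap\ol{D(0,r_2)}$ containing $x_n$.
It meets the circle $|z|=r_2$. Otherwise $x_n$ would belong to a compact
relatively open subset of $L_n$. Since $f^{\circ n}$ is an open map, the
image of this subset would be compact and relatively open in
$\Gamma_{R_n}$, and it would not contain $\infty$. This is impossible as
$\Gamma_{R_n}$ is connected. Thus $X_n$ has diameter at least $r_2-r_1$.
By Lemmas~\ref{l:cont} and~\ref{l:flat},
\begin{equation}\label{e:W}
|g^{\circ(n+1)}-a'|\le e^{-W_n}\ \text{ on }\psi(X_n),
\qquad W_n=c\exp(R_n^{1/3}).
\end{equation}

Next we count preimages. Fix a non-degenerate continuum
$\Lambda_0\subset J(f)$ disjoint from the cycle of $0$, for instance a
bounded subcontinuum of some $\Gamma_R$. Since $f$ has finite order,
there is $\varrho>0$ with $\log M_1(x)\le x^\varrho$ for large $x$. By
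Jensen's formula, for large $n$ the function $f^{\circ(n+1)}$ takes each
value in $\Lambda_0$ at no more than
\begin{equation}\label{e:N}
C_1\log M_{n+1}(r')\le C_1M_n(r')^\varrho
\end{equation}
points of $D(0,r_3)$.

We now pass to the plane of $g$. The continua $\psi(X_n)$ lie in the
compact set $K=\psi(J(f)\cap\ol{D(0,r_2)})$. Their diameters are bounded
away from zero because $\psi^{-1}$ is uniformly continuous on $K$.
Choose $\delta>0$ such that these diameters exceed $4\delta$ and all
points of $J(g)$ within distance $5\delta$ of $K$ belong to
$\psi(J(f)\cap D(0,r_3))$. Periodic points are dense in the perfect set
$J(g)$. So we can cover $K$ by finitely many disks $D(y,\delta)$, each
meeting $K$, whose centers are periodic points with orbits avoiding
$a'$. By boundary bumping, for each large $n$ one of the disks
$\ol{D(y,2\delta)}$ contains a subcontinuum of $\psi(X_n)$ of diameter
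at least $\delta$.

Apply Lemma~\ref{l:pot} to $\varphi(z)=g^{\circ(n+1)}(y+\delta z)$ and
$\Lambda=\psi(\Lambda_0)$. The $g^{\circ(n+1)}$-preimages of a point of
$\Lambda$ in $D(y,4\delta)$ belong to $J(g)$, hence to
$\psi(J(f)\cap D(0,r_3))$. Their number is therefore bounded by
\eqref{e:N}. The values $\varphi(0)$ range over a finite set not
containing $a'$. By \eqref{e:W},
$$
\exp(R_n^{1/3})\le C_2M_n(r')^\varrho
$$
for large $n$. Since $R_n=M_n(r)/(2C_0)\to\infty$, the lemma follows.
\end{proof}

It remains to observe that the iterates of $f$ cannot grow in this way.

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Suppose that $q$ is repelling. Choose $m$ such that
$f^{\circ m}(D(0,1))$ contains a circle centered at $0$ of radius at
least $2$. Then $M_n(2)\le M_{n+m}(1)$ for all $n$. As $f$ has finite
order, $M_1(x)\le\Phi^{\circ2}(x)$ for large $x$. Hence
$$
M_n(2)\le\Phi^{\circ2m}(M_n(1))
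$$
for large $n$. On the other hand, divide $[1,2]$ into $2m+1$ intervals
and apply Lemma~\ref{l:growth} to each of them. This gives
$$
M_n(2)\ge\Phi^{\circ(2m+1)}(M_n(1))
$$
for large $n$. The two inequalities contradict each other, since
$M_n(1)\to\infty$ and $\Phi(x)>x$ for large $x$.

Thus the periodic point $q\in J(g)$ is neutral. A repelling petal of $f$
at $0$ contains points $z_j\in J(f)\sm\{0\}$ with $z_j\to0$ and
$f^{\circ k}(z_{j+1})=z_j$. For large $j$, the points $\psi(z_j)\ne q$
form an orbit of the local inverse of $g^{\circ k}$, and this orbit
converges to $q$. By a theorem of P\'erez-Marco \cite{PM}, a holomorphic
germ with an irrationally neutral fixed point has no orbit converging to
that point other than the fixed point itself. Hence $q$ is parabolic.
\end{proof}

Part (1) of the Main Theorem is Theorem~\ref{t:tame}. If $f$ is
geometrically finite, then an asymptotic value in $J(f)$ is an isolated
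point of $S(f)$, so $f$ has a logarithmic singularity over it. Therefore
part (2) follows from Theorem~\ref{t:rigid}.

\end{document}
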